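\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ul}{\underline}
\newcommand{\hit}{\rightharpoonup}

\title{Orbifold Duality by a Rank-One Idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor category, Hopf algebra, orbifold, smash product}
\subjclass[2020]{18M20, 16T05}

\begin{document}

\begin{abstract}
A short proof is given of Yamagami's duality for orbifolds of tensor
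categories by semisimple Hopf algebras. The second orbifold consists of the
bimodules over a matrix algebra, and cutting them down by an invariant
idempotent of rank one returns the initial category. Neither rigidity nor
semisimplicity of the category is needed.
\end{abstract}

\maketitle

\noindent{\bf Introduction}

Crossed products of algebras obey a familiar duality: the first crossed
product carries a dual symmetry, and the second differs from the initial
algebra only by a matrix factor. For finite-dimensional Hopf algebras, this
form of Takesaki duality is due to Blattner and Montgomery \cite{BM} and to
Van den Bergh \cite{V}.

Its counterpart for tensor categories is Yamagami's duality for orbifolds.
Let $A$ be a finite-dimensional semisimple Hopf algebra, let $\cA$ and $\cB$
be the categories of finite-dimensional modules over $A$ and $A^*$, and
suppose that $\cA$ is imbedded into a rigid semisimple tensor category $\cT$.
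In \cite{Y1} a tensor category $\cT\rtimes\cA$ is constructed together with an
imbedding of $\cB$, and Theorem~7.5 there gives a canonical monoidal
equivalence
\[
(\cT\rtimes\cA)\rtimes\cB\cong\cT .
\]
The proof goes through the rigidity of a bicategory of bimodules, the
reconstruction of $A^*$ from an object $H$ in it, and Frobenius reciprocity.

The duality has since become part of the Morita theory of tensor categories,
developed by means of Frobenius algebras in \cite{Mu}, \cite{Y2}, \cite{CR}
and by means of module categories in \cite{O}, \cite[\S 7.12]{EGNO}; see also
\cite{T} for a related duality and \cite{BT} for the physical meaning. To
deduce it from that theory takes three steps. One supplies $H$ with an adjoint
$H^*$. One proves in general that passing to bimodules over $H^*\otimes H$
undoes the first extension (for fusion categories, this is the double dual
theorem). Finally one identifies the algebra $H^*\otimes H$ with the regular
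algebra of $\cB$.

In this paper we shall bypass these steps by performing the two orbifold
constructions at once. The result is the category of bimodules over the image
in $\cT$ of the smash product $D=A\#A^*$. As an ordinary algebra, $D$ is a full
matrix algebra. The normalized integral of $A$ is an idempotent $p\in D$ of
rank one, and it is invariant, so that it makes sense in $\cT$. The duality is
then the functor
\[
X\mapsto pXp .
\]
Because only the invariance of $p$ matters, the matrix structure of $D$ never
has to be transported into $\cT$. It is checked in vector spaces, in a few
lines. No object of $\cT$ is required to have a dual, and $\cT$ need not be
semisimple.

Sections 1--3 set up the objects in the statement, starting from the
definitions of \cite{Y1} and using none of its lemmas. The duality is proved
in \S 4. The rigidity of $\cT\rtimes\cA$, a separate result of \cite{Y1}, is
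neither used nor reproved.

We remark that the ingredients are classical, and only their assembly into
this proof is offered as new. Describing orbifolds by bimodules over an algebra
is the viewpoint of the works just cited. The functor in \S 3 comes from the
theory of Hopf bimodules \cite{S}. The isomorphism $A\#A^*\cong\End(A)$ is the
basic case of \cite{BM}, \cite{V} (see \cite[\S 9.4]{Mo}), and the last step is
Morita's argument for a corner of a matrix ring. All of these are proved below
in the form needed.

\bigskip
{\it Basic Assumptions}

The ground field is $\C$; the proofs are unchanged over an algebraically closed
field of characteristic zero. A tensor category is here any linear category
with a bilinear monoidal structure, finite direct sums and images of
idempotents. Its unit object is written $I$. Monoidal functors are linear and
have invertible structure morphisms, and an imbedding is a fully faithful one.
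Coherence isomorphisms are suppressed. Objects can be tensored with
finite-dimensional vector spaces, and such factors may be moved freely.

Throughout, $A$ is a finite-dimensional semisimple Hopf algebra and $B=A^*$. We
use Sweedler's notation, with counit $\epsilon$ and antipode $S$. The one
nontrivial fact quoted is the theorem of Larson and Radford \cite{LR1},
\cite{LR2}: {\it $B$ is semisimple and $S^2=1$}. Hence
$x_{(2)}S(x_{(1)})=S(x_{(2)})x_{(1)}=\epsilon(x)1$ in both algebras. The
normalized integrals $h\in A$ and $e\in B$ are the central idempotents
belonging to the counits:
\[
ha=\epsilon(a)h,\qquad eb=\epsilon(b)e,\qquad \epsilon(h)=\epsilon(e)=1
\qquad(a\in A,\ b\in B).
\]

\section{Bimodules in Tensor Categories}

Fix a tensor category $\cT$ and a monoidal functor $F:\cA\to\cT$. For $V$ in
$\cA$, let $\ul V$ be the underlying vector space, regarded also as a trivial
$A$-module. Thus $F(\ul V\otimes W)=\ul V\otimes F(W)$.

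We recall the definitions of \cite[\S 1]{Y1}. A {\bf left $\cA$-module} is an
object $X$ of $\cT$ with isomorphisms
$\varphi_V:F(V)\otimes X\to\ul V\otimes X$, natural in $V$, such that
$\varphi_\C=1$ and $\varphi_{V\otimes W}$ is $\varphi_W$ followed by
$\varphi_V$. A {\bf right $\cA$-module} has natural isomorphisms
$\psi_V:X\otimes F(V)\to\ul V\otimes X$ such that $\psi_\C=1$ and
$\psi_{V\otimes W}$ is $\psi_V$ followed by $\psi_W$. A {\bf bimodule} has both
structures, and the two resulting morphisms
$F(V)\otimes X\otimes F(W)\to\ul V\otimes\ul W\otimes X$ must agree.
Intertwiners are the morphisms compatible with these families.

An $A$-module $V$ is the same as a right $B$-comodule, with coaction
$\Delta_V(v)=v_{(0)}\otimes v_{(1)}$ determined by
$av=v_{(0)}\langle v_{(1)},a\rangle$. Let $R$ be the algebra $B$ with its
coproduct as the coaction. It is an algebra in $\cA$, the {\bf regular
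algebra}, and so
\[
\bA=F(R)
\]
is an algebra in $\cT$. By coassociativity, $\Delta_V:V\to\ul V\otimes R$ is
$A$-linear. So are the maps
\begin{equation}\label{inv}
\ul V\ni v\mapsto v_{(0)}\otimes S(v_{(1)})\in V\otimes R,\qquad
\ul V\ni v\mapsto S(v_{(1)})\otimes v_{(0)}\in R\otimes V .
\end{equation}
Indeed, the coaction sends these two vectors to
$v_{(0)}\otimes S(v_{(3)})\otimes v_{(1)}S(v_{(2)})$ and
$S(v_{(3)})\otimes v_{(0)}\otimes S(v_{(2)})v_{(1)}$, which shows that they
are invariant.

We shall name morphisms of $\cT$ by formulas in elements. For example, given
$\lambda:\bA\otimes X\to X$, written $r\otimes x\mapsto rx$, the formula
$v\otimes x\mapsto v_{(0)}\otimes v_{(1)}x$ names
$(1\otimes\lambda)(F(\Delta_V)\otimes1)$. An invariant vector of $V$ names a
morphism $I\to F(V)$. Only vector spaces are ever moved across other factors.
Each step of a calculation is a module axiom or the image under $F$ of an
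equality of $A$-linear maps, and the latter can be tested on vectors.

\begin{Lemma}\label{modules}
The formulas
\[
\varphi_V(v\otimes x)=v_{(0)}\otimes v_{(1)}x,\qquad
\psi_V(x\otimes v)=v_{(0)}\otimes xv_{(1)}
\]
identify the categories of left $\cA$-modules, right $\cA$-modules and
bimodules with the corresponding categories of modules over the algebra $\bA$.
\end{Lemma}

\begin{proof}
Given any natural family $\varphi$, put $\lambda=(\epsilon\otimes1)\varphi_R$.
Naturality gives $\varphi_{\ul V\otimes R}=1\otimes\varphi_R$ and then
\[
(\Delta_V\otimes1)\varphi_V=(1\otimes\varphi_R)(F(\Delta_V)\otimes1).
\]
Applying $\epsilon$ to the factor $\ul R$, we obtain the first formula.
Conversely, that formula defines a natural family for any $\lambda$, and
$\lambda$ is recovered from it. This bijection is compatible with morphisms in
$X$.

The condition $\varphi_\C=1$ says $1x=x$. The condition on
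$\varphi_{V\otimes W}$ says
\[
v_{(0)}\otimes w_{(0)}\otimes(v_{(1)}w_{(1)})x
=v_{(0)}\otimes w_{(0)}\otimes v_{(1)}(w_{(1)}x).
\]
This follows from the associativity of $\lambda$, and it implies associativity
on taking $V=W=R$ and applying $\epsilon\otimes\epsilon$. In the same way,
$\psi$ corresponds to a right action, and the bimodule condition to
$(rx)r'=r(xr')$. Invertibility is automatic: the inverses of $\varphi_V$ and
$\psi_V$ are
\[
v\otimes x\mapsto v_{(0)}\otimes S(v_{(1)})x,\qquad
v\otimes x\mapsto xS(v_{(1)})\otimes v_{(0)},
\]
which are morphisms by \eqref{inv}.
\end{proof}

\section{Tensor Products}

Let $X$ be a right and $Y$ a left $\cA$-module. Their tensor product is defined
in \cite[\S 2]{Y1} as follows. Take a simple $A$-module $V$ with basis
$\{v_k\}$ and matrix coefficients $t_{ji}(a)=\langle v_j^*,av_i\rangle$. Insert
$\sum_kv_k^*\otimes v_k$ between $X$ and $Y$, apply
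$\psi_{V^*}\otimes\varphi_V$, and call $\pi(t_{ji})\in\End(X\otimes Y)$ the
coefficient of $v_i^*\otimes v_j$. This determines a linear map
$\pi:B\to\End(X\otimes Y)$, and $X\otimes_\cA Y$ is the image of
$e_\cA=\pi(e)$.

The coactions are $v_k\mapsto\sum_jv_j\otimes t_{jk}$ and
$v_k^*\mapsto\sum_iv_i^*\otimes S(t_{ki})$. By Lemma~\ref{modules},
$\pi(t_{ji})$ therefore sends $x\otimes y$ to
$\sum_kxS(t_{ki})\otimes t_{jk}y$, whence
\[
e_\cA(x\otimes y)=xS(e_{(2)})\otimes e_{(1)}y .
\]

Call a morphism out of $X\otimes Y$ {\bf $\bA$-balanced} if it annihilates
\[
\partial:X\otimes\bA\otimes Y\to X\otimes Y,\qquad
x\otimes r\otimes y\mapsto x\otimes ry-xr\otimes y .
\]

\begin{Lemma}\label{coker}
The morphism $e_\cA$ is an idempotent, and the projection
$X\otimes Y\to X\otimes_\cA Y$ is a cokernel of $\partial$. This cokernel is
preserved by every linear functor.
\end{Lemma}

\begin{proof}
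The vector $u=S(e_{(2)})\otimes e_{(1)}\in R\otimes R$ is invariant by
\eqref{inv}, and the product of its two legs is $1$. For $b\in R$, the relation
$eb=\epsilon(b)e$ gives
\[
ub=b_{(3)}S(e_{(2)}b_{(2)})\otimes e_{(1)}b_{(1)}
=bS(e_{(2)})\otimes e_{(1)}=bu .
\]
Hence $e_\cA\partial=0$. Moreover $1-e_\cA=\partial\sigma$ for
$\sigma(x\otimes y)=x\otimes S(e_{(2)})\otimes e_{(1)}y$. These two equations
show that $e_\cA^2=e_\cA$, and that $f\partial=0$ if and only if $f=fe_\cA$.
They persist under linear functors.
\end{proof}

Thus $\otimes_\cA$ is the usual tensor product over an algebra. For bimodules,
the outer actions commute with $e_\cA$ and pass to $X\otimes_\cA Y$. Both
bracketings of a triple product are the universal quotient of
$X\otimes Y\otimes Z$ balanced in the two places, which gives the associativity
constraint. The actions induce isomorphisms $\bA\otimes_\cA X\to X$ and
$X\otimes_\cA\bA\to X$, inverted by inserting $1$. The pentagon and triangle
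identities hold because they hold after composing with the projections. Direct
sums and images of idempotents are inherited from $\cT$. We have obtained the
following.

\begin{Proposition}\label{first}
The $\cA$-$\cA$ bimodules with the product $\otimes_\cA$ form a tensor category
$\cT\rtimes_F\cA$, namely the tensor category of $\bA$-$\bA$ bimodules in
$\cT$.
\end{Proposition}

This is the {\bf orbifold}, or crossed product, of \cite{Y1}. There is no need
to compare unit objects, since a unit with its constraints is unique up to a
unique isomorphism.

\section{Dual Symmetry}

Write $\cS=\cT\rtimes_F\cA$. For a $B$-module $W$, make $\ul W\otimes R$ into
an $R$-$R$ bimodule by
\[
b(w\otimes r)b'=b_{(1)}w\otimes b_{(2)}rb' .
\]
Both actions are $A$-linear, because $\Delta_R$ and the multiplication of $R$
are. Applying $F$, we obtain a functor
\[
G:\cB\to\cS,\qquad G(W)=\ul W\otimes\bA,
\]
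with $G(\C)=\bA$. As a right module, $G(W)$ is a direct sum of copies of $\bA$.
The unit constraint therefore gives an isomorphism
$G(W)\otimes_\cA G(W')\to G(W\otimes W')$, induced by
\begin{equation}\label{mult}
(w\otimes r)\otimes(w'\otimes r')\mapsto
w\otimes r_{(1)}w'\otimes r_{(2)}r' .
\end{equation}
It is a bimodule morphism, the coproduct being multiplicative, and it is a unit
constraint when $W$ or $W'$ is $\C$. On three factors, both orders of applying
it give
$w\otimes r_{(1)}w'\otimes r_{(2)}r'_{(1)}w''\otimes r_{(3)}r'_{(2)}r''$. So
$G$ is a monoidal functor.

In \cite[\S 7]{Y1} the dual symmetry is specified indirectly. It is the tensor
subcategory of $\cS$ generated by the bimodule $\bA\otimes\bA$, with the fiber
functor $E(X)=\Hom(H,H\otimes_\cA X)$, where $H$ is $\bA$ viewed as a right
module and the multiplication is $x\otimes y\mapsto(x\otimes1)y$. Evaluation at
$1$ identifies $E(X)$ with $\Hom_\cT(I,X)$, and the multiplication with the
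tensor product of morphisms followed by the projection. The next proposition
says that this symmetry is our $G$.

\begin{Proposition}\label{dual}
Suppose that $F$ is an imbedding. Then $G$ is an imbedding, its essential image
is the tensor subcategory generated by $\bA\otimes\bA$, and $E\circ G$ is
monoidally isomorphic to the forgetful functor of $\cB$.
\end{Proposition}

\begin{proof}
The invariant vectors of $R$ are the scalars, so $\Hom_\cT(I,\bA)=\C1$. Hence
$w\mapsto w\otimes1$ is a natural isomorphism $\ul W\to E(G(W))$, and it is
multiplicative by \eqref{mult}.

For the same reason, the right $\bA$-linear morphisms $G(W)\to G(W')$ are the
$f\otimes1$ with $f:\ul W\to\ul W'$ a linear map. Left linearity means
$f(b_{(1)}w)\otimes b_{(2)}r=b_{(1)}f(w)\otimes b_{(2)}r$. Putting $r=1$ and
applying $1\otimes\epsilon$, we see that this is equivalent to the
$B$-linearity of $f$. Thus $G$ is fully faithful.

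Finally, for the left regular $B$-module, the map
\[
R\otimes R\to\ul B\otimes R,\qquad
r\otimes r'\mapsto r(1\otimes1)r'=r_{(1)}\otimes r_{(2)}r'
\]
is an $A$-linear bimodule map with inverse
$b\otimes r\mapsto b_{(1)}\otimes S(b_{(2)})r$. So $G(B)\cong\bA\otimes\bA$, and
every object of $\cB$ is a summand of a direct sum of copies of $B$.
\end{proof}

\begin{Remark}
Suppose in addition that $\cT$ is semisimple, in the sense that its
endomorphism algebras are finite-dimensional and semisimple. Then so is $\cS$,
and its unit $G(\C)$ is simple. Indeed, given $f\in\End_\cS(X)$, choose
$g\in\End_\cT(X)$ with $fgf=f$. With $e'$ a second copy of $e$, put
\[
\bar g(x)=S(e_{(2)})\,g\bigl(e_{(1)}xS(e'_{(2)})\bigr)\,e'_{(1)} .
\]
The properties of $u$ in Lemma~\ref{coker} give $\bar g\in\End_\cS(X)$ and
$f\bar gf=f$. If $f$ lies in the radical, the idempotent $f\bar g$ vanishes,
and so does $f$. The second orbifold thus stays within the setting of
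\cite{Y1}, although we shall not need this.
\end{Remark}

\section{Duality for Orbifolds}

We now apply \S\S 1--2 to $G:\cB\to\cS$ in place of $F:\cA\to\cT$. The regular
algebra of $\cB$ is $B^*=A$, with the action
$b\hit a=a_{(1)}\langle b,a_{(2)}\rangle$. By Proposition~\ref{first}, the
second orbifold $\cS\rtimes_G\cB$ consists of the bimodules in $\cS$ over the
algebra $\bB=G(A)$.

Composing its multiplication with the projection
$\bB\otimes\bB\to\bB\otimes_\cA\bB$, we may view $\bB$ as an algebra in $\cT$.
According to \eqref{mult}, it is $F(D)$, where $D$ is the smash product
\[
D=\ul A\otimes R,\qquad
(a\otimes r)(a'\otimes r')=a(r_{(1)}\hit a')\otimes r_{(2)}r' .
\]
This is an algebra in $\cA$, with $A$ acting on the factor $R$ alone. The unit
of $\bB$ in $\cS$ is the homomorphism $\iota:\bA\to\bB$, $r\mapsto1\otimes r$,
and $\bA$ acts on $\bB$ by multiplication through $\iota$.

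\begin{Lemma}\label{second}
The second orbifold $\cS\rtimes_G\cB$ is the category of $\bB$-$\bB$ bimodules
in $\cT$, and the projection $X\otimes Y\to X\otimes_\cB Y$ is the universal
$\bB$-balanced morphism in $\cT$.
\end{Lemma}

\begin{proof}
A $\bB$-$\bB$ bimodule in $\cS$ becomes one in $\cT$ on composing its actions
with the projections. By the unit axioms, its $\bA$-actions are the
restrictions along $\iota$. Conversely, a $\bB$-$\bB$ bimodule in $\cT$
restricts to an object of $\cS$. Its actions are $\bA$-balanced and
$\bA$-bilinear by associativity, so they descend to actions in $\cS$. These
constructions are mutually inverse and do not change morphisms.

Apply Lemma~\ref{coker} in $\cS$, followed by the forgetful functor
$\cS\to\cT$. It shows that the morphisms out of $X\otimes_\cB Y$ in $\cT$ are
the morphisms out of $X\otimes Y$ which are both $\bA$-balanced and
$\bB$-balanced. The second condition implies the first.
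\end{proof}

What remains is linear algebra in $D$. The vector
\[
p=h\otimes1\in D
\]
is invariant, since $1\in R$ is.

\begin{Lemma}\label{matrix}
As an ordinary algebra, $D$ is a full matrix algebra, in which $p$ is an
idempotent of rank one.
\end{Lemma}

\begin{proof}
Define $\theta:D\to\End_\C(A)$ by $\theta(a\otimes r)z=a(r\hit z)$. It is a
homomorphism, because $r\hit(a'z)=(r_{(1)}\hit a')(r_{(2)}\hit z)$. Regard
$f\in A\otimes A^*$ as a linear map $A\to A$. Then
$\theta(f)z=f(z_{(2)})z_{(1)}$, and so
\[
\bigl(\theta(f)z_{(2)}\bigr)S(z_{(1)})=f(z_{(3)})z_{(2)}S(z_{(1)})=f(z).
\]
Thus $\theta$ is injective, hence bijective by dimension. Finally
$\theta(p)z=hz=\epsilon(z)h$.
\end{proof}

Consequently $pDp=\C p$, and the multiplication
\[
Dp\otimes pD\to D
\]
of a column by a row is bijective. As $p$ is invariant, this is an isomorphism
in $\cA$. The preimage $c=\sum_ic_i\otimes c_i'$ of $1$ is therefore invariant
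too. For $d\in D$, both $dc$ and $cd$ are the preimage of $d$. Hence
\begin{equation}\label{c}
\sum_ic_ic_i'=1,\qquad dc=cd,\qquad cs=s\otimes p,\qquad tc=p\otimes t
\end{equation}
for $s\in Dp$ and $t\in pD$.

Applying $F$, we obtain morphisms $p:I\to\bB$ and $c:I\to\bB p\otimes p\bB$ in
$\cT$ which satisfy \eqref{c}, together with an isomorphism $p:I\to p\bB p$.
Here, for a bimodule $X$, we write $pX$, $Xp$ and $pXp$ for the images of the
idempotents given by multiplication with $p$.

\begin{Theorem}
Let $A$ be a finite-dimensional semisimple Hopf algebra, $F:\cA\to\cT$ a
monoidal functor into a tensor category, and $G:\cB\to\cT\rtimes_F\cA$ the dual
symmetry. Then
\[
\Phi:(\cT\rtimes_F\cA)\rtimes_G\cB\to\cT,\qquad \Phi(X)=pXp,
\]
is a canonical monoidal equivalence, with quasi-inverse
$\Psi(T)=\bB p\otimes T\otimes p\bB$.
\end{Theorem}

\begin{proof}
We use the description in Lemma~\ref{second}. First,
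$\Phi\Psi(T)=p\bB p\otimes T\otimes p\bB p\cong T$ naturally in $T$. Next, the
natural bimodule morphism
\[
\Psi\Phi(X)=\bB p\otimes pXp\otimes p\bB\to X,\qquad
s\otimes x\otimes t\mapsto sxt,
\]
has the inverse $x\mapsto\sum_{i,j}c_i\otimes c_i'xc_j\otimes c_j'$. Indeed, by
\eqref{c}, one composite sends $x$ to $1x1$, and the other sends
$s\otimes x\otimes t$ to $s\otimes pxp\otimes t$. So $\Phi$ is an equivalence.

Now restrict the projection onto $X\otimes_\cB Y$ to a morphism
\[
\beta:Xp\otimes pY\to X\otimes_\cB Y .
\]
The morphism $x\otimes y\mapsto\sum_ixc_i\otimes c_i'y$ is $\bB$-balanced
because $dc=cd$, and so induces $\gamma:X\otimes_\cB Y\to Xp\otimes pY$. We have
$\beta\gamma=1$ because $\sum_ic_ic_i'=1$, and $\gamma\beta=1$ because
$pcp=p\otimes p$. Since $\beta$ commutes with the outer actions, it restricts
to a natural isomorphism
\[
\Phi(X)\otimes\Phi(Y)\to\Phi(X\otimes_\cB Y).
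\]
On three factors, both composites of these isomorphisms are restrictions of the
projection from $X\otimes Y\otimes Z$, so they agree. For the unit we take
$p:I\to\Phi(\bB)$, and the unit axioms read $px=x=xp$ on $pXp$. Thus $\Phi$ is
monoidal. It is canonical, as $p$ involves no choice.
\end{proof}

When $F$ is an imbedding and $\cT$ is rigid and semisimple, this is
\cite[Theorem~7.5]{Y1}, in view of Propositions \ref{first} and~\ref{dual}.

\begin{Remark}
The equivalence itself also agrees with the one in \cite{Y1}. We have
$pD=h\otimes R$, so $p\bB\cong H$ as a right $\bA$-module. The trivialization
of $p\bB$ by the formula of Lemma~\ref{modules} sends $p\otimes(w\otimes r)$ to
$w\otimes(h\otimes r)$, and is thus inverse to the evaluation
$E(G(W))\otimes H\to H\otimes_\cA G(W)$. This means that $p\bB$ is the
imprimitivity object $M$ of \cite[\S 7]{Y1}. Its inverse is $\bB p$, and
$\Psi(T)=M^*\otimes T\otimes M$.
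\end{Remark}

\begin{thebibliography}{99}
\bibitem{BT}
L.~Bhardwaj and Y.~Tachikawa,
On finite symmetries and their gauging in two dimensions,
{\it J.~High Energy Phys.}, 03(2018), 189.
\bibitem{BM}
R.J.~Blattner and S.~Montgomery,
A duality theorem for Hopf module algebras,
{\it J.~Algebra}, 95(1985), 153--172.
\bibitem{CR}
N.~Carqueville and I.~Runkel,
Orbifold completion of defect bicategories,
{\it Quantum Topol.}, 7(2016), 203--279.
\bibitem{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
{\it Tensor Categories},
Math.~Surveys Monogr.~205, Amer.~Math.~Soc., 2015.
\bibitem{LR1}
R.G.~Larson and D.E.~Radford,
Semisimple cosemisimple Hopf algebras,
{\it Amer.~J.~Math.}, 110(1988), 187--195.
\bibitem{LR2}
R.G.~Larson and D.E.~Radford,
Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are
semisimple,
{\it J.~Algebra}, 117(1988), 267--289.
\bibitem{Mo}
S.~Montgomery,
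{\it Hopf Algebras and Their Actions on Rings},
CBMS Regional Conf.~Ser.~in Math.~82, Amer.~Math.~Soc., 1993.
\bibitem{Mu}
M.~M\"uger,
From subfactors to categories and topology I. Frobenius algebras in and Morita
equivalence of tensor categories,
{\it J.~Pure Appl.~Algebra}, 180(2003), 81--157.
\bibitem{O}
V.~Ostrik,
Module categories, weak Hopf algebras and modular invariants,
{\it Transform.~Groups}, 8(2003), 177--206.
\bibitem{S}
P.~Schauenburg,
Hopf modules and Yetter-Drinfel'd modules,
{\it J.~Algebra}, 169(1994), 874--890.
\bibitem{T}
D.~Tambara,
A duality for modules over monoidal categories of representations of semisimple
Hopf algebras,
{\it J.~Algebra}, 241(2001), 515--547.
\bibitem{V}
M.~Van den Bergh,
A duality theorem for Hopf algebras,
{\it Methods in Ring Theory}, Reidel, 1984, 517--522.
\bibitem{Y1}
S.~Yamagami,
Tannaka duals in semisimple tensor categories,
{\it J.~Algebra}, 253(2002), 350--391.
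Numbering follows arXiv:math/0106065.
\bibitem{Y2}
S.~Yamagami,
Frobenius algebras in tensor categories and bimodule extensions,
{\it Galois Theory, Hopf Algebras, and Semiabelian Categories},
Fields Inst.~Commun.~43, Amer.~Math.~Soc., 2004, 551--570.
\end{thebibliography}
\end{document}
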